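\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\title[Regularity and nilpotence of unstable modules]{A sharp linear bound for the regularity and the topological nilpotence degree of an unstable module}
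\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henn, Lannes, and Schwartz proved that a finitely generated unstable module $M$ over a Noetherian unstable algebra $R$ has finite topological nilpotence degree $d_0(M)$. We make this theorem quantitative. If $R$ is connected of Krull dimension $r$, and $M$ has generators in degrees at most $g$ and relations in degrees at most $d$, then $d_0(M)$ and the Castelnuovo--Mumford regularity of $M$ are at most
\[
\frac{p^r-1}{p-1}(d+g)+g+C,
\]
where $C$ depends only on $R$, and is zero if $R$ is polynomial. The coefficient of $d$ is optimal for every $R$. The number of generators plays no role; without Steenrod operations, no bound in terms of $g$ and $d$ exists. Conversely, the regularity is bounded linearly in terms of $g$ and $d_0(M)$. The main ingredient is a version, with explicit exponents, of the Dwyer--Wilkerson localization theorem for Lannes' $T$-functor.
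\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}
By Quillen's theorem \cite{Quillen}, the mod $p$ cohomology $H_G^*$ of a compact Lie group is detected on elementary abelian $p$-subgroups up to nilpotent elements. Henn, Lannes, and Schwartz \cite{HLS} measured the error by an invariant that makes sense for every unstable module over the Steenrod algebra.

\begin{defn}
The \emph{topological nilpotence degree} $d_0(M)$ of an unstable module $M$ is the supremum of those $n$ for which some non-zero submodule of $M$ is an $n$-fold suspension of an unstable module.
\end{defn}

This is the form of the definition used in \cite{Kuhn13}. If $R$ is a Noetherian unstable algebra and $M$ is a finitely generated unstable $R$-module, then $d_0(M)$ is finite, and it specifies how much of Lannes' $T$-functor is needed to detect $M$ \cite[Theorems I.4.3 and I.4.9]{HLS}. To use this result one needs to know how large $d_0(M)$ can be.

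For $H_G^*$ the question was answered by Kuhn \cite{Kuhn07,Kuhn13}. He bounded $d_0$ by means of local cohomology, and then applied Symonds' theorem \cite{Symonds} that $\reg(H_G^*(X))\le \dim X-\dim G$ for a smooth $G$-manifold $X$ with finite-dimensional mod $p$ homology. Heard \cite[Theorem 5.1]{Heard} extended the first step to connected Noetherian unstable algebras. Under a hypothesis that always holds at $p=2$, he showed that
\[
d_0(R)\le \max_{(E,f)}\,\{e(T_E(R;f))+\reg(T_E(R;f))\},
\]
where $(E,f)$ runs over Rector's category, and $e$ is an invariant of the restriction to the center. The second step had no general counterpart, because Symonds' proof uses the geometry of manifolds.

Commutative algebra alone does not fill the gap well. The regularity of an ideal can grow doubly exponentially with the number of variables \cite{MM,BayerStillman}. For modules, the general bounds \cite{CFN} involve the number of generators, and they must: over $\F_p[x,y]$ there are modules of arbitrarily large regularity with generators in degree $0$ and relations in degree $1$ (Example \ref{ex:noaction}). We show that an unstable action of the Steenrod algebra rules out both phenomena.

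\subsection{Unstable modules and the degrees of their syzygies}
Put $\nu_r=(p^r-1)/(p-1)$. Let $\delta=1$ if $p=2$, and $\delta=2$ if $p$ is odd. A graded module $M$ is \emph{presented in degrees $(g,d)$} if there is an exact sequence $F_1\to F_0\to M\to 0$ in which $F_0$ and $F_1$ are free on generators of degrees at most $g$ and $d$, respectively. We always take $g\ge0$ and $d\ge\max(g,\delta)$. No Steenrod action on $F_0$ or $F_1$ is required.

\begin{thmx}[Theorem \ref{thm:polynomial} and Proposition \ref{prop:sharp}]\label{thm:A}
Let $D$ be a polynomial unstable algebra on $r$ generators, and let $M$ be a finitely generated unstable $D$-module presented in degrees $(g,d)$.
\begin{enumerate}
\item Every term of the minimal free resolution of $M$ is generated in degrees at most $\nu_r(d+g)+g$. In particular, $\reg(M)\le \nu_r(d+g)+g$.
\item We have $d_0(M)\le \nu_r(d+g)+g-\delta r$.
\end{enumerate}
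When $g=0$, the bounds on the resolution and on $d_0$ are attained for every prime $p$, every $r\ge1$, and every $d$ divisible by $\delta$.
\end{thmx}

Every connected Noetherian unstable algebra $R$ is finite over a polynomial unstable subalgebra $D$. Theorem \ref{thm:A} therefore bounds $d_0(R)$ and $\reg(R)$ in terms of a presentation of $R$ as a $D$-module, at all primes and with no further hypothesis. It also gives the exact rate of growth over an arbitrary base.

\begin{thmx}[Theorem \ref{thm:noetherian} and Corollary \ref{cor:slope}]\label{thm:B}
Let $R$ be a connected Noetherian unstable algebra of Krull dimension $r$. There is a constant $C$ such that every finitely generated unstable $R$-module $M$ presented in degrees $(g,d)$ satisfies
\[
\max\{d_0(M),\reg(M)\}\le \nu_r(d+g)+g+C.
\]
For each $R$, and for each of the two invariants, the coefficient $\nu_r$ of $d$ is the smallest possible.
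\end{thmx}

The theorems of Kuhn and Heard bound nilpotence by regularity. Our method also gives a bound in the opposite direction.

\begin{thmx}[Theorem \ref{thm:converse}]\label{thm:C}
For each connected Noetherian unstable algebra $R$ there is a constant $C'$ such that every non-zero finitely generated unstable $R$-module $M$, generated in degrees at most $g$, satisfies
\[
\reg(M)\le C'(d_0(M)+g+1).
\]
\end{thmx}

\subsection{An effective localization theorem}
Let $V$ be an elementary abelian $p$-group and let $S_V\subseteq H_V^*$ be the polynomial algebra on $V^*$, placed in degree $\delta$. The theorems above reduce to statements about unstable $S_V$-modules concentrated in degrees divisible by $\delta$. For a subgroup $E\le V$, let $f\colon S_V\to H_E^*$ be the restriction, and let $e_E$ be the product of the linear forms, taken up to scalars, that do not vanish on $E$. Dwyer and Wilkerson \cite{DW} showed that the natural map $M\to T_E(M;f)$ becomes an isomorphism once $e_E$ is inverted. We bound the power of $e_E$ that is needed.

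\begin{thmx}[Theorem \ref{thm:localization}]\label{thm:D}
Let $M$ be a finitely generated unstable $S_V$-module, concentrated in degrees divisible by $\delta$ and presented in degrees $(\delta g,\delta d)$. Then $e_E^d$ annihilates the kernel of $M\to T_E(M;f)$, and $e_E^g$ annihilates its cokernel.
\end{thmx}

The idea is that Steenrod operations can translate the variables of $S_V$ along $E$. This requires division by $e_E$, but the denominators only have to be cleared on generators and relations.

From Theorem \ref{thm:D} we construct nested submodules of $M$, one for each $E$, which up to a shift are extended from $V/E$. Induction on the rank controls their local cohomology. A complex built on the flags of subgroups of $V$ then passes the bound to $M$ without loss.

Bounding regularity by comparison with simpler modules is the theme of the approximation method of Derksen and Sidman \cite{DS}. The functors $\Fix_E$ that we use are those of Lannes and Zarati \cite{Lannes,LZ}. Complexes and finite modules closely related to those of Sections \ref{sec:flags} and \ref{sec:sharp} occur in work of Hai, Schwartz, and Nam \cite{HSN} and of Bourguiba, Lannes, Schwartz, and Zarati \cite{BLSZ}; Powell \cite{Powell} has recently treated the latter by commutative algebra. We claim no novelty for these objects. In form, Theorem \ref{thm:A} resembles the bound of Church and Ellenberg for FI-modules \cite{CE}.

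We note three limitations. The coefficient of $g$ is not claimed to be optimal. The constant $C$ is explicit once $D\subseteq R$ has been chosen, but we do not bound this choice in terms of a presentation of $R$ as an algebra. Finally, for compact Lie groups acting on manifolds the estimates of Kuhn and Symonds are much stronger than ours. Example \ref{ex:complex} shows that this is special to manifolds.

\subsection*{Notation}
The main symbols are collected here.

\medskip
\begin{tabular}{l|l}
$\cU$ & The category of unstable modules\\
$\cU'$ & Those concentrated in degrees divisible by $\delta$\\
$R-\cU$, $R-\cU'$ & Unstable $R$-modules; a subscript $fg$ means finitely generated\\
$\wt(x)$ & The weight $|x|/\delta$ of an element of an object of $\cU'$\\
$e_E$ & The Euler class attached to $E\le V$ (Section \ref{sec:euler})\\
$\Fix_E$, $M_E$, $\rho_E$ & The fixed point functor and its unit (Section \ref{sec:fix})\\
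$a(M)$, $t(M)$ & The top degrees of local cohomology and of $\Tor$ (Appendix \ref{sec:appendix})
\end{tabular}

\subsection*{Conventions}
Cohomology has coefficients in $\F_p$. At $p=2$ we write $P^i$ for $\Sq^i$. A \emph{polynomial unstable algebra} is an unstable algebra lying in $\cU'$ which is polynomial on finitely many generators of positive degree. In Sections 2 to 4 all modules are graded by weight, so that $S_V$ is generated in weight $1$.

\section{Unstable modules, Lannes' \texorpdfstring{$T$}{T}-functor, and the functors Fix}
This section fixes notation and records the known results on which the proofs rest. At odd primes we need the functors $\Fix_E$ in the category $\cU'$, so we derive their properties from those of the $T$-functor.

\subsection{Unstable modules and Euler classes}\label{sec:euler}
Let $P(I)$, for $I=(i_1,i_2,\dots)$, be the Milnor basis elements of the algebra of reduced powers, and put $\|I\|=\sum i_j$. Let $M\in S_V-\cU'$. We use the following standard facts \cite{Milnor,Kraines}.
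\begin{enumerate}
\item[(M1)] For $m\in M$ we have $P(I)m=0$ if $\|I\|>\wt(m)$.
\item[(M2)] For $b\in S_V$ we have $P(I)(bm)=\sum_{I'+I''=I}P(I')b\cdot P(I'')m$.
\item[(M3)] If $x$ is a linear form, and $I$ has $i_j=1$ and all other entries zero, then $P(I)x=x^{p^j}$.
\end{enumerate}

Let $V$ have rank $r$. Choose one non-zero form $\ell$ on each of the $\nu_r$ lines of $V^*$, and for $E\le V$ put
\[
e_E=\prod_{\ell|_E\ne0}\ell,\qquad\text{so that}\qquad \wt(e_E)=\nu_r-\nu_{r-\rank E}.
\]
Thus $e_0=1$. We regard $S_{V/E}$ as the subalgebra of $S_V$ generated by the forms vanishing on $E$. If $E\le E'$, then $e_{E'}=e_E\,e_{E'/E}$, where $e_{E'/E}\in S_{V/E}$ is the class attached to $E'/E\le V/E$.

A complement to $E$ in $V$ gives an isomorphism of unstable algebras $S_V\cong S_E\otimes S_{V/E}$. For an $S_{V/E}$-module $U$ it identifies $S_V\otimes_{S_{V/E}}U$ with $S_E\otimes U$. Looking at the terms of highest weight in $S_E$ shows that
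\begin{equation}\label{eq:nzd}
e_E\text{ acts injectively on }S_V\otimes_{S_{V/E}}U.
\end{equation}

\begin{lem}\label{lem:even}
If $X\in\cU'$, then the largest submodule of $H_E^*\otimes X$ lying in $\cU'$ is $S_E\otimes X$.
\end{lem}
\begin{proof}
We may assume that $p$ is odd. Such a submodule is killed by the Milnor primitives $Q_j$. These act trivially on $X$, and on $H_E^*=\Lambda(u_1,\dots,u_s)\otimes S_E$ they act by $\sum_i(\beta u_i)^{p^j}\partial/\partial u_i$. The Moore determinant $\det((\beta u_i)^{p^{j-1}})_{1\le i,j\le s}$ is non-zero. Hence an element killed by every $Q_j$ is killed by every $\partial/\partial u_i$.
\end{proof}

\subsection{The functors Fix}\label{sec:fix}
Let $f\colon S_V\to H_E^*$ be the restriction, and write $T=T_E(-;f)$. We recall some properties of this functor from \cite{Lannes} and \cite[Section I.1]{HLS}; see also \cite[Section 2.2]{Heard}.

The functor $T_E$ is exact, commutes with tensor products, and preserves $\cU'$. Its components at the restriction maps send $S_V$ to $S_V$ and $H_V^*$ to $H_V^*$. On $S_V-\cU$, the functor $T$ is left adjoint to $X\mapsto H_E^*\otimes X$, where $S_V$ acts through the map $S_V\to H_E^*\otimes S_V$ induced by the addition $E\times V\to V$. The unit factors as
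\[
M\xrightarrow{\ \rho\ }TM\xrightarrow{\ \kappa\ }H_E^*\otimes TM,
\]
where both maps are morphisms of $S_V-\cU$ and $\kappa$ is a coaction.

We need the following consequence of \cite[Theorem 1.1]{DW}, which identifies $TM$ with the largest unstable submodule of $M[e_E^{-1}]$.

\begin{thm}[Dwyer--Wilkerson]\label{thm:DW}
If $M$ is a finitely generated unstable $H_V^*$-module, then $\rho\colon M\to TM$ is an isomorphism after inverting $e_E$.
\end{thm}

\begin{prop}\label{prop:fix}
The functor $S_V\otimes_{S_{V/E}}(-)$ from $S_{V/E}-\cU'$ to $S_V-\cU'$ has a left adjoint $\Fix_E$. Its unit
\[
\rho_E\colon M\longrightarrow M_E:=S_V\otimes_{S_{V/E}}\Fix_EM
\]
is isomorphic to $\rho\colon M\to TM$. Moreover:
\begin{enumerate}
\item If $E\le E'$, then $\Fix_{E'}\cong\Fix_{E'/E}\Fix_E$ and $\rho_{E'}=(1\otimes\rho_{E'/E})\circ\rho_E$.
\item If $M$ is finitely generated, then $\rho_E$ is an isomorphism after inverting $e_E$.
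\item If $M$ is finitely generated in weights at most $g$, then so is $\Fix_EM$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $S_V=S_E\otimes S_{V/E}$. Regard $X\in S_{V/E}-\cU'$ as an $S_V$-module on which $S_E$ acts through its augmentation. By Lemma \ref{lem:even},
\[
\Hom_{S_V-\cU}(M,S_E\otimes X)=\Hom_{S_V-\cU}(M,H_E^*\otimes X)\cong\Hom_{S_V-\cU}(TM,X).
\]
So $\Fix_EM=\F_p\otimes_{S_E}TM$ is the required adjoint. By the same lemma $\kappa$ takes values in $S_E\otimes TM$, and makes $TM$ a Hopf module over $S_E$. The structure theorem for Hopf modules \cite[Theorem 4.1.1]{Sweedler} shows that
\[
TM\xrightarrow{\ \kappa\ }S_E\otimes TM\longrightarrow S_E\otimes\Fix_EM
\]
is an isomorphism. It carries $\rho$ to $\rho_E$.

Part (1) holds because adjunctions compose. For (2), apply Theorem \ref{thm:DW} to $H_V^*\otimes_{S_V}M$. The functor $T$ sends this module to $H_V^*\otimes_{S_V}TM$, and $H_V^*$ is free over $S_V$.

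For (3), expand $\rho_E(m)=\sum_\alpha x^\alpha\otimes u_\alpha$ in a monomial basis of $S_E$. Let $U\subseteq\Fix_EM$ be the $S_{V/E}$-submodule generated by the coefficients $u_\alpha$, for all $m\in M$. The coefficients coming from a set of generators of $M$ already generate $U$. It is therefore enough to show that $U=\Fix_EM$.

Suppose that $P^ju_\alpha\in U$ for all $j<i$ and all $\alpha$. The Cartan formula gives
\[
\rho_E(P^im)\equiv\sum_\alpha x^\alpha\otimes P^iu_\alpha \pmod{S_E\otimes U},
\]
so $P^iu_\alpha\in U$. By induction, $U$ is closed under Steenrod operations. The projection $\Fix_EM\to(\Fix_EM)/U$ is adjoint to the zero map, and hence is zero.
\end{proof}

\section{An effective localization theorem}
Here we prove Theorem \ref{thm:D}. Both of its assertions come from a single lemma on torsion. We then use it to build the submodules needed for the induction.

\subsection{Translation by Steenrod operations}
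An element is called \emph{$e_E$-torsion} if some power of $e_E$ kills it.

\begin{lem}\label{lem:torsion}
Let $M\in S_V-\cU'$, let $E\le V$, and let $d\ge0$. Suppose that $U\subseteq M$ is a graded $S_{V/E}$-submodule generated in weights at most $d$, and that the multiplication map
\[
\pi\colon S_V\otimes_{S_{V/E}}U\longrightarrow M
\]
is onto, with kernel generated in weights at most $d$. Then $e_E^d$ kills every $e_E$-torsion element of $M$.
\end{lem}

The submodule $U$ need not be closed under Steenrod operations.

\begin{proof}
We may assume that $s=\rank E$ is positive. Choose linear forms with $S_V=S_{V/E}[x_1,\dots,x_s]$. Let $y=(y_1,\dots,y_s)$ be new variables, and let $\sigma\colon S_V\to S_V[y]$ be the $S_{V/E}$-algebra map with $\sigma(x_i)=x_i+y_i$. We will construct an additive map $\theta\colon M\to M[y]$ such that
\begin{equation}\label{eq:theta}
\theta(bm)=\sigma(b)\theta(m)\quad(b\in S_V),\qquad\theta(m)|_{y=0}=e^dm,
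\end{equation}
where $e$ is a non-zero scalar multiple of $e_E$.

This suffices. The part of $\sigma(e)$ of highest degree in $y$ is a product of non-zero linear forms in $\F_p[y]$, so $\sigma(e)$ acts injectively on $M[y]=M\otimes\F_p[y]$. If $m$ is $e$-torsion, then \eqref{eq:theta} gives $\theta(m)=0$, and hence $e^dm=0$.

\emph{Step 1: a family of Steenrod operations.} The polynomial
\[
\varphi(X)=\prod_{v\in(V/E)^*}(X-v)
\]
is additive, has degree $p^{r-s}$, and has coefficients in $S_{V/E}$. Take further variables $h=(h_1,\dots,h_s)$, and define $a_0,\dots,a_{r-1}\in S_{V/E}[h]$ by
\[
F(X)=X+\sum_{j=1}^sh_j\,\varphi(X)^{p^{j-1}}=\sum_{j=0}^{r-1}a_jX^{p^j}.
\]
Each $a_j$ has degree at most $1$ in $h$. Define an additive map $\psi\colon M\to M[h]$ on homogeneous elements by
\[
\psi(m)=\sum_{I=(i_1,\dots,i_{r-1})}a_0^{\wt(m)-\|I\|}\,a_1^{i_1}\cdots a_{r-1}^{i_{r-1}}\,P(I)m.
\]
By (M1), only terms with $\|I\|\le\wt(m)$ occur. Thus $\psi(m)$ is a polynomial of degree at most $\wt(m)$ in $h$, and its constant term is $m$. By (M2) and (M3), $\psi(xm)=F(x)\psi(m)$ for each linear form $x$. It follows that $\psi$ is $S_{V/E}$-linear and that
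\[
\psi(x_im)=(x_i+(Ah)_i)\,\psi(m),\qquad\text{where } A=\bigl(\varphi(x_i)^{p^{j-1}}\bigr)_{1\le i,j\le s}.
\]
Put $e=\det A$. By Moore's formula, $e$ is, up to a non-zero scalar, the product of the elements $\varphi(x)$, with one non-zero $x$ taken from each line in the span of the $x_i$. Every line of $V^*$ not contained in $(V/E)^*$ contributes exactly one linear factor to this product. So $e$ is a non-zero scalar multiple of $e_E$.

\emph{Step 2: clearing denominators.} We would like to substitute $h=A^{-1}y$. Let $A'$ be the adjugate of $A$. For $G=\sum_\alpha h^\alpha G_\alpha\in M[h]$ of degree at most $d$ in $h$, set
\[
G^\sharp=\sum_\alpha e^{d-|\alpha|}(A'y)^\alpha G_\alpha\in M[y].
\]
This operation is $S_V$-linear, and $G^\sharp|_{y=0}=e^dG|_{h=0}$. Because $AA'y=ey$, we have
\begin{equation}\label{eq:sharp}
\bigl((x_i+(Ah)_i)\,G\bigr)^\sharp=(x_i+y_i)\,G^\sharp\qquad\text{whenever }\deg_hG<d.
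\end{equation}

\emph{Step 3: construction of $\theta$.} The map $\psi$ is $S_{V/E}$-linear and $U$ is generated in weights at most $d$. So $\psi(u)$ has degree at most $d$ in $h$ for \emph{every} $u\in U$, whatever its weight. We may therefore define
\[
\widetilde\theta\colon S_V\otimes_{S_{V/E}}U\longrightarrow M[y],\qquad b\otimes u\longmapsto\sigma(b)\,\psi(u)^\sharp.
\]
It satisfies $\widetilde\theta(bz)=\sigma(b)\widetilde\theta(z)$ and $\widetilde\theta(z)|_{y=0}=e^d\pi(z)$.

Let $z=\sum_\alpha x^\alpha\otimes u_\alpha$ be homogeneous of weight at most $d$. Then $|\alpha|+\deg_h\psi(u_\alpha)\le d$ for each $\alpha$, and repeated use of \eqref{eq:sharp} gives
\[
\widetilde\theta(z)=\Bigl(\sum_\alpha(x+Ah)^\alpha\,\psi(u_\alpha)\Bigr)^\sharp=\psi(\pi(z))^\sharp.
\]
Hence $\widetilde\theta$ vanishes on a set of generators of $\ker\pi$, and so on all of $\ker\pi$. The induced map $\theta\colon M\to M[y]$ satisfies \eqref{eq:theta}.
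\end{proof}

\subsection{The kernel and cokernel of the localization map}

\begin{defn}
Let $g\ge0$ and $d\ge1$. A module $M\in(S_V)_{fg}-\cU'$ has \emph{type $(g,d)$} if it is generated in weights at most $g$ and, for every $E\le V$, its $e_E$-torsion is killed by $e_E^d$.
\end{defn}

\begin{thm}\label{thm:localization}
Let $M\in(S_V)_{fg}-\cU'$.
\begin{enumerate}
\item If $M$ has generators in weights at most $g$ and relations in weights at most $d$, where $d\ge\max(g,1)$, then $M$ has type $(g,d)$.
\item If $M$ has type $(g,d)$, then $e_E^d$ kills the kernel of $\rho_E$ and $e_E^g$ kills its cokernel.
\item If $M$ has type $(g,d)$, then so does the $S_{V/E}$-module $\Fix_EM$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $U$ be the $S_{V/E}$-span of the given generators. The kernel of $S_V\otimes_{S_{V/E}}U\to M$ is generated by the images of the given relations, so Lemma \ref{lem:torsion} applies.

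(2) By Proposition \ref{prop:fix}(2), the kernel and the cokernel $Q$ of $\rho_E$ are $e_E$-torsion. This settles the claim about the kernel. Let $U\subseteq Q$ be the image of $1\otimes\Fix_EM$. It is generated in weights at most $g$ by Proposition \ref{prop:fix}(3). The map $S_V\otimes_{S_{V/E}}U\to Q$ is onto. Its kernel is the image of $\rho_E(M)$, which is also generated in weights at most $g$. Lemma \ref{lem:torsion}, with $g$ in place of $d$, gives $e_E^gQ=0$.

(3) Let $E\le E'$, put $\epsilon=e_{E'/E}$, and let $u\in\Fix_EM$ be $\epsilon$-torsion. By (2), $e_E^g\otimes u=\rho_E(m)$ for some $m\in M$. A power of $\epsilon$ moves $m$ into $\ker\rho_E$, so $m$ is $e_{E'}$-torsion. Thus $e_{E'}^dm=0$, and applying $\rho_E$ gives $e_E^{d+g}\otimes\epsilon^du=0$. By \eqref{eq:nzd}, $\epsilon^du=0$.
\end{proof}

\begin{prop}\label{prop:nested}
Suppose that $M$ has type $(g,d)$. For $E\le V$ consider the graded $S_V$-submodule
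\[
X_E=\{\,e_E^d\,m\mid m\in M,\ \rho_E(m)\in e_E^gM_E\,\}\subseteq M.
\]
\begin{enumerate}
\item We have $e_E^{d+g}M\subseteq X_E$. In particular, $X_0=M$.
\item The map $\rho_E$ restricts to an isomorphism $X_E\cong e_E^{d+g}M_E$.
\item If $E\le E'$, then $X_{E'}\subseteq X_E$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is immediate. In (2), the map is onto because $e_E^g$ kills the cokernel of $\rho_E$. If $\rho_E(e_E^dm)=0$, then $m$ is $e_E$-torsion, so $e_E^dm=0$. Hence the map is injective.

For (3), put $\epsilon=e_{E'/E}$ and $\rho'=1\otimes\rho_{E'/E}\colon M_E\to M_{E'}$. Since $S_V$ is free over $S_{V/E}$, parts (2) and (3) of Theorem \ref{thm:localization} show that $\epsilon^d$ kills the kernel of $\rho'$ and that $\epsilon^g$ kills its cokernel.

Suppose that $\rho_{E'}(m)=e_{E'}^gv$. Choose $w\in M_E$ with $\rho'(w)=\epsilon^gv$. Then $\rho_E(m)-e_E^gw$ lies in $\ker\rho'$, and therefore
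\[
\rho_E(\epsilon^dm)=e_E^g\,\epsilon^dw.
\]
It follows that $e_{E'}^dm=e_E^d(\epsilon^dm)$ belongs to $X_E$.
\end{proof}

\section{Local cohomology and nilpotence over \texorpdfstring{$S_V$}{SV}}
We now bound the local cohomology of a module of type $(g,d)$, and deduce a bound on the suspensions it can contain.

\subsection{A complex of flags}\label{sec:flags}
Let $X=(X_E)_{E\le V}$ be a family of submodules of a module $X_0$, with $X_{E'}\subseteq X_E$ whenever $E\le E'$. Define a chain complex $C(X)$ by
\[
C_j(X)=\bigoplus_{0=E_0<E_1<\dots<E_j}X_{E_j}\qquad(0\le j\le r).
\]
The differential is $\sum_{i=1}^j(-1)^i\partial_i$, where $\partial_i$ deletes $E_i$. On coefficients, $\partial_i$ is the identity for $i<j$ and the inclusion for $i=j$. Note that $C_0(X)=X_0$.

For $n\ge1$, let $K(n)$ be the complex attached to the family of ideals $e_E^nS_V$. It consists of free modules, and $H_0K(n)=S_V/\fa_n$, where $\fa_n=(e_E^n\mid E\ne0)$.

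\begin{lem}\label{lem:flags}
The complex $K(n)$ is a free resolution of $S_V/\fa_n$, and this ring vanishes in weights greater than $\nu_rn-r$.
\end{lem}
\begin{proof}
Let $\mathfrak q$ be a prime of $S_V$ other than the ideal $\fm$ of elements of positive weight. The linear forms in $\mathfrak q$ are those vanishing on some subgroup $Z\ne0$. Put $X_E=(e_E^nS_V)_{\mathfrak q}$. The linear factors of $e_{E+Z}/e_E$ do not vanish on $Z$, so they are units at $\mathfrak q$. Thus $X_E=X_{E+Z}$ for all $E$.

Filter $C(X)=K(n)_{\mathfrak q}$ by the rank of $E_j+Z$, where $E_j$ is the last term of a flag. The associated graded complex is the direct sum, over $Y\ge Z$, of the complexes $X_Y\otimes B_Y$, where $B_Y$ is the complex of $\F_p$-vector spaces spanned by the flags with $E_j+Z=Y$.

The complex $B_Z$ is, up to a shift, the augmented chain complex of the poset $\{E\mid 0\ne E\le Z\}$. This poset has a largest element, so $B_Z$ is acyclic. For $Y\ne Z$, the complex $B_Y$ is a shift of the relative chain complex of the pair
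\[
\{E\mid 0\ne E\le Y\}\ \supseteq\ \{E\mid 0\ne E\le Y,\ E+Z\ne Y\}.
\]
The first poset has a largest element, and the second is contracted by $E\le E+Z\ge Z$. So $B_Y$ is acyclic too.

Hence $K(n)$ has homology of finite length. As $K(n)$ is a free complex of length $r$, the acyclicity lemma \cite[Lemme I.1.8]{PS} shows that it is a resolution. Its terms are generated in weights at most $\nu_rn$, so the last assertion follows from Lemma \ref{lem:appendix}(3).
\end{proof}

\subsection{Vanishing of local cohomology}
Recall that $a(M)$ is the largest weight in which some $H_\fm^i(M)$ is non-zero.

\begin{thm}\label{thm:localcohomology}
If $M\in(S_V)_{fg}-\cU'$ has type $(g,d)$, then
\[
a(M)\le\nu_r(d+g)+g-r.
\]
\end{thm}
\begin{proof}
We use induction on $r$. For $r=0$ the module is a vector space in weights at most $g$. Let $r\ge1$, and put $n=d+g$ and $b=\nu_rn+g-r$. Let $X$ be the family of Proposition \ref{prop:nested}.

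Suppose that $E$ has rank $s\ge1$. By Theorem \ref{thm:localization}(3) and induction,
\[
a(\Fix_EM)\le\nu_{r-s}n+g-(r-s).
\]
By Lemma \ref{lem:appendix}(2), $a(M_E)=a(\Fix_EM)-s$. By Proposition \ref{prop:nested}(2) and \eqref{eq:nzd}, $X_E$ is isomorphic to $M_E$ shifted up in weight by $(\nu_r-\nu_{r-s})n$. Together these give $a(X_E)\le b$.

Thus the terms $C_j(X)$ with $j\ge1$ have no local cohomology in weights greater than $b$. In those weights, the inclusion $M=C_0(X)\to C(X)$ induces isomorphisms
\begin{equation}\label{eq:iso}
H_\fm^i(M)\xrightarrow{\ \cong\ }H_\fm^i(C(X)).
\end{equation}

By Proposition \ref{prop:nested}(1), multiplication defines maps $e_E^nS_V\otimes_{S_V}M\to X_E$, compatible with the inclusions. So $M\to C(X)$ factors through the complex $K(n)\otimes_{S_V}M$. By Lemma \ref{lem:flags} this complex has homology of finite length, and it lies in non-positive cohomological degrees. By Lemma \ref{lem:appendix}(1),
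\[
H_\fm^i(K(n)\otimes_{S_V}M)=
\begin{cases}0&\text{if }i>0,\\ M/\fa_nM&\text{if }i=0.\end{cases}
\]
Since $M$ is generated in weights at most $g$, Lemma \ref{lem:flags} shows that $M/\fa_nM$ vanishes in weights greater than $g+\nu_rn-r=b$. In these weights the isomorphism \eqref{eq:iso} therefore factors through zero, for every $i\ge0$.
\end{proof}

\subsection{Suspensions}
The passage from local cohomology to nilpotence follows the same principle as in \cite{Kuhn13,Heard}. Over $S_V$ there is a short direct argument.

\begin{prop}\label{prop:suspension}
Let $M\in(S_V)_{fg}-\cU'$ have type $(g,d)$, and let $c$ be a real number. Suppose that some non-zero homogeneous $m\in M$ satisfies $P^im=0$ for all $i>\wt(m)-c$. Then
\[
c\le\nu_r(d+g)+g-r.
\]
\end{prop}
\begin{proof}
Choose $E$ maximal among the subgroups for which $m$ is not $e_E$-torsion. This is possible because $e_0=1$. Put $U=\Fix_EM$ and $z=\rho_E(m)\in S_E\otimes U$. Then $z\ne0$.

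For each $E'>E$, the element $z$ is $e_{E'}$-torsion, and hence $e_{E'/E}$-torsion by \eqref{eq:nzd}. By Lemma \ref{lem:flags}, the classes $e_{E'/E}$ generate an ideal of finite codimension in $S_{V/E}$. Therefore $z\in S_E\otimes H_\fm^0(U)$.

Let $w$ be the least weight for which $z$ has a non-zero component in $S_E\otimes U^w$. Write this component as $\sum_kb_k\otimes u_k$, with the $u_k$ linearly independent. The $b_k$ have weight $i=\wt(m)-w$. In the unstable module $S_E\otimes(U/U^{>w})$ we have
\[
P^iz=\sum_kb_k^p\otimes u_k\ne0.
\]
So $P^im\ne0$, which forces $c\le w\le a(U)$. By Theorems \ref{thm:localization}(3) and \ref{thm:localcohomology}, $a(U)\le\nu_j(d+g)+g-j$, where $j=\rank(V/E)$. Since $d+g\ge1$, this expression is non-decreasing in $j$, and the result follows.
\end{proof}

\section{Unstable modules over a Noetherian unstable algebra}
In this section we deduce the upper bounds stated in the introduction. From now on modules are graded by degree, unless weights are mentioned explicitly.

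\subsection{Polynomial unstable algebras}\label{sec:reduction}
Let $R$ be a connected Noetherian unstable algebra of Krull dimension $r$. Two structural results will be used.
\begin{enumerate}
\item[(N1)] There is a finite morphism of unstable algebras $R\to H_V^*$ with $\rank V=r$. Up to isomorphism, there are only finitely many pairs $(W,f)$ with $W$ elementary abelian and $f\colon R\to H_W^*$ finite \cite{Rector,BrZ}; see \cite[Section 2.1]{Heard}.
\item[(N2)] The algebra $R$ is finite over a polynomial unstable subalgebra on $r$ generators. This is proved in Lannes' appendix to \cite{BoZ}.
\end{enumerate}

Let $D$ be a polynomial unstable algebra on $r$ generators. By Lemma \ref{lem:even}, a morphism $D\to H_V^*$ as in (N1) lands in $S_V$. The generators of $D$ map to a system of parameters, so $S_V$ is a finite free $D$-module. For $M\in D_{fg}-\cU$, put
\[
\widetilde M=S_V\otimes_DM.
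\]
Then $M$ is an unstable submodule of $\widetilde M$. A minimal free resolution of $M$ extends to one of $\widetilde M$, so $t(M)=t(\widetilde M)$.

For $0\le\varepsilon<\delta$, let $\widetilde M_\varepsilon$ be the sum of the components of $\widetilde M$ in degrees $\delta w+\varepsilon$, and assign weight $w$ to the component of degree $\delta w+\varepsilon$. This sum is closed under $S_V$ and the operations $P^i$. By instability, $P^i$ vanishes in weights less than $i$. So $\widetilde M_\varepsilon$ is an object of $(S_V)_{fg}-\cU'$, where for odd $p$ we let the Bockstein act by zero.

\begin{thm}\label{thm:polynomial}
Let $D$ be a polynomial unstable algebra on $r$ generators, and let $M\in D_{fg}-\cU$ be presented in degrees $(g,d)$. Then
\[
\reg(M)\le t(M)\le\nu_r(d+g)+g\qquad\text{and}\qquad d_0(M)\le\nu_r(d+g)+g-\delta r.
\]
\end{thm}
\begin{proof}
Put $g_\varepsilon=\lfloor(g-\varepsilon)/\delta\rfloor$ and $d'=\lfloor d/\delta\rfloor$. By Theorem \ref{thm:localization}(1), each non-zero $\widetilde M_\varepsilon$ has type $(g_\varepsilon,d')$. By Theorem \ref{thm:localcohomology} and Lemma \ref{lem:appendix}(3), its minimal resolution is generated in weights at most $b_\varepsilon=\nu_r(d'+g_\varepsilon)+g_\varepsilon$. The bound on $t(M)$ now follows from
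\[
\delta b_\varepsilon+\varepsilon\le\nu_r(d+g)+g.
\]
The inequality $\reg(M)\le t(M)$ is part of Lemma \ref{lem:appendix}(3).

Let $m$ be a non-zero homogeneous element of an $n$-fold suspension contained in $M$. Then $P^im=0$ whenever $\delta i>|m|-n$. The element $m$ lies in some $\widetilde M_\varepsilon$, and Proposition \ref{prop:suspension} applies with $c=(n-\varepsilon)/\delta$. It gives $n\le\delta(b_\varepsilon-r)+\varepsilon$, as required.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:noetherian}
Let $R$ be a connected Noetherian unstable algebra of Krull dimension $r$. Choose $D\subseteq R$ as in (N2), and choose $c$ so that the $D$-module $R$ is presented in degrees $(c,c)$. If $M\in R_{fg}-\cU$ is presented in degrees $(g,d)$, then
\[
\max\{d_0(M),\reg(M)\}\le\nu_r(d+g)+g+(2\nu_r+1)c.
\]
\end{thm}
\begin{proof}
As a $D$-module, $M$ is presented in degrees $(g+c,d+c)$. Restriction to $D$ changes neither $d_0$ nor local cohomology. Apply Theorem \ref{thm:polynomial}.
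\end{proof}

For the converse we need the detection theorem of Henn, Lannes, and Schwartz \cite[Theorem I.4.9]{HLS}. It states that if $M\in D_{fg}-\cU$ and $n\ge d_0(M)$, then there is a monomorphism of $D$-modules
\begin{equation}\label{eq:HLS}
M\longrightarrow\prod_{(W,f)}H_W^*\otimes T_W(M;f)^{\le n}.
\end{equation}
Here $(W,f)$ runs over the finitely many pairs of (N1) for $D$, and the superscript denotes the quotient by all elements of degree greater than $n$.

\begin{thm}\label{thm:converse}
For each connected Noetherian unstable algebra $R$ there is a constant $C'$ with the following property. If $M\in R_{fg}-\cU$ is non-zero and generated in degrees at most $g$, then $\reg(M)\le C'(d_0(M)+g+1)$.
\end{thm}
\begin{proof}
Take $D$ and $c$ as in Theorem \ref{thm:noetherian}, and $D\to S_V$ as in Section \ref{sec:reduction}. The modules $S_V\otimes_DH_W^*$, one for each pair $(W,f)$, are finitely generated over $S_V$. So there is an integer $k\ge1$ such that, for every $E\le V$, the class $e_E^k$ kills the $e_E$-torsion of each of them.

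Let $n=d_0(M)$, and filter the target of \eqref{eq:HLS} by the degree in the second tensor factor. There are $n+1$ layers. Each is a direct sum of shifts of the modules $H_W^*$, with $D$ acting through $f$. Since $S_V$ is flat over $D$, it follows that $e_E^{k(n+1)}$ kills the $e_E$-torsion of $\widetilde M$. Thus each $\widetilde M_\varepsilon$ has type $(g+c,k(n+1))$. Theorem \ref{thm:localcohomology} and Lemma \ref{lem:appendix}(3) give
\[
\reg(M)\le\delta\bigl(\nu_rk(n+1)+(\nu_r+1)(g+c)\bigr)+\delta-1,
\]
which is a bound of the required form.
\end{proof}

\section{Examples and sharpness}
We end by showing that the bounds are attained, and by applying them to ideals.

\subsection{The extremal modules}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
Let $V$ have rank $r\ge1$, and let $d=\delta n$ with $n\ge1$. There is a finite-dimensional module $L(n)\in S_V-\cU'$, presented in degrees $(0,d)$, such that
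\[
t(L(n))=\nu_rd\qquad\text{and}\qquad d_0(L(n))=\reg(L(n))=\nu_rd-\delta r.
\]
\end{prop}
\begin{proof}
Let $L(n)=\Ext^r_{S_V}(S_V/\fa_n,\,e_V^nS_V)$. By Lemma \ref{lem:flags}, it is the cokernel of
\[
\Hom_{S_V}(K(n)_{r-1},e_V^nS_V)\longrightarrow\Hom_{S_V}(K(n)_r,e_V^nS_V).
\]
We identify $\Hom_{S_V}(e_E^nS_V,e_V^nS_V)$ with the ideal $(e_V/e_E)^nS_V$. A flag of length $r$ ends in $V$, and a flag of length $r-1$ ends in $V$ or in a hyperplane. So the map has the form
\begin{equation}\label{eq:presentation}
\bigoplus_iJ_i\longrightarrow\bigoplus_jS_V,
\end{equation}
where each $J_i$ is either $S_V$ or $\ell^nS_V$ for a linear form $\ell$, and each component is $0$ or $\pm$ the inclusion. These ideals are closed under Steenrod operations. Hence $L(n)$ is an unstable module presented in degrees $(0,d)$.

By graded local duality, $L(n)$ is the vector space dual of $S_V/\fa_n$, shifted so that the dual of $1$ has weight $\nu_rn-r$. This is its top weight. For a finite-dimensional unstable module, $d_0$, $\reg$, and $a$ all equal the top degree. The value of $t$ follows from Lemma \ref{lem:appendix}(3).
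\end{proof}

\begin{cor}\label{cor:slope}
In Theorem \ref{thm:B} the coefficient of $d$ cannot be lowered, for either invariant, whatever the coefficient of $g$ and the constant term may be.
\end{cor}
\begin{proof}
The case $r=0$ is trivial. Otherwise choose $R\to H_V^*$ as in (N1), and suppose that $H_V^*$ is presented over $R$ in degrees $(c,c)$. The $R$-module $H_V^*\otimes_{S_V}L(n)$ is then presented in degrees $(c,\delta n+c)$. It is finite-dimensional, with top degree at least $\nu_r\delta n-\delta r$. Let $n$ tend to infinity.
\end{proof}

\begin{ex}
The same growth occurs for algebras. The square-zero extension $R=S_V\oplus\Sigma L(n)$ is a connected Noetherian unstable algebra of Krull dimension $r$. It is presented over $S_V$ in degrees $(1,\delta n+1)$, and $d_0(R)=\delta(\nu_rn-r)+1$.
\end{ex}

\begin{ex}\label{ex:complex}
The modules $L(n)$ also occur in equivariant cohomology. For each ideal $J_i$ in \eqref{eq:presentation}, let $W_i=0$ if $J_i=S_V$. If $J_i=\ell^nS_V$, let $W_i$ be the sum of $n$ copies of the real representation of dimension $\delta$ with Euler class $\ell$. Let $Y$ be the mapping cone of a composite of pointed $V$-maps
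\[
\bigvee_jS^1\longrightarrow\bigvee_iS^1\longrightarrow\bigvee_iS^1\wedge S^{W_i}.
\]
Here the first map realizes the matrix of signs in \eqref{eq:presentation} on $H^1$, and the second is the inclusion of the fixed points.

In reduced Borel cohomology this composite induces the suspension of \eqref{eq:presentation}, extended to $H_V^*$. So $H_V^*(Y)$ contains $\Sigma^2(H_V^*\otimes_{S_V}L(n))$. Thus $Y$ is a finite $V$-complex of dimension $\delta n+1$ with
\[
\min\{d_0(H_V^*(Y)),\reg(H_V^*(Y))\}\ge\nu_r(\dim Y-1)-\delta r+2.
\]
For $p=2$ and $n=1$ we obtain a $2$-complex for which both invariants are at least $2^r-r+1$. For a compact manifold, Symonds' theorem bounds the regularity by the dimension.
\end{ex}

\subsection{Ideals closed under Steenrod operations}

\begin{cor}\label{cor:ideals}
Let $D$ be a polynomial unstable algebra on $r\ge1$ generators. Let $I\subsetneq D$ be a homogeneous ideal which is closed under Steenrod operations and generated in degrees at most $d$, where $d\ge\delta$. Then the minimal free resolution of $D/I$ is generated in degrees at most $\nu_rd$, and $(\sqrt I)^{\nu_rd}\subseteq I$.
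\end{cor}
\begin{proof}
Apply Theorem \ref{thm:polynomial} to $R=D/I$, with $g=0$. This gives the first claim, and also $d_0(R)\le\nu_rd-\delta r$. A product of $s$ nilpotent elements of $R$ vanishes if $p=2$ and $s>d_0(R)$, or if $p$ is odd and $s>d_0(R)+\dim R$ \cite[Section 2.3]{Heard}. In both cases we may take $s=\nu_rd$.
\end{proof}

These bounds are linear in $d$. The modules $L(n)$ are not cyclic when $r\ge2$, and we do not know the best coefficient for ideals.

\begin{ex}\label{ex:noaction}
The Steenrod action cannot be dropped from Theorem \ref{thm:A}. Over $\F_p[x,y]$, with $x$ and $y$ in degree $1$, consider the module with generators $m_1,\dots,m_n$ in degree $0$ and relations
\[
ym_1=0,\qquad xm_i=ym_{i+1}\quad(1\le i<n),\qquad xm_n=0.
\]
It is a shift of the dual of $\F_p[x,y]/(x,y)^n$. All its relations are linear, and its regularity is $n-1$.
\end{ex}

\appendix
\section{Local cohomology and regularity}\label{sec:appendix}
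Let $R$ be a connected Noetherian graded algebra, $\fm$ its ideal of elements of positive degree, and $M$ a finitely generated graded $R$-module. Let $a_i(M)$ be the top degree of $H_\fm^i(M)$, or $-\infty$ if this module is zero. We put
\[
a(M)=\max_ia_i(M)\qquad\text{and}\qquad\reg(M)=\max_i\{a_i(M)+i\}.
\]
These numbers are unchanged by restriction along a finite morphism; a general reference is \cite{BS}. If $R$ is polynomial, $t(M)$ denotes the top degree of $\bigoplus_i\Tor_i^R(M,\F_p)$. It is the largest degree of a generator in the minimal free resolution of $M$. For a bounded complex $C$ we write $H_\fm^i(C)=H^i(R\Gamma_\fm C)$, with $C_j$ in cohomological degree $-j$.

\begin{lem}\label{lem:appendix}
Let $R=\F_p[z_1,\dots,z_r]$, with each $z_i$ of positive degree.
\begin{enumerate}
\item Let $C$ be a bounded complex of finitely generated modules. Then $H_\fm^*(C)$ vanishes in degrees greater than $\max_ja(C_j)$. If $C$ has homology of finite length, then $H_\fm^i(C)=H_{-i}(C)$.
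\item If $x$ is a further variable, then the $R[x]$-module $M[x]$ satisfies $a(M[x])=a(M)-|x|$.
\item We have $t(M)=a(M)+\sum_i|z_i|$. In particular, $\reg(M)\le t(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the two hypercohomology spectral sequences. Part (2) follows from the K\"unneth formula for \v Cech complexes.

For (3), apply (1) to the minimal resolution of $M$. Since $a(R)=-\sum|z_i|$, this gives $a(M)\le t(M)-\sum|z_i|$. Next apply (1) to the Koszul complex of $M$ on $z_1,\dots,z_r$, whose homology is $\Tor^R_*(M,\F_p)$. This gives $t(M)\le a(M)+\sum|z_i|$. Finally, $\reg(M)\le a(M)+r\le t(M)$.
\end{proof}

\end{document}
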